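\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[round,comma]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbf R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\cone}{cone}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[A uniform irrational shift in closed form]
{A uniform irrational shift in closed form\\
for the primal Barvinok algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  K\"oppe showed that the apex of a rational cone can be moved to an explicit
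  rational point so that the cone keeps its lattice points and no cone in any
  of its Barvinok decompositions has a lattice point on its boundary.  We give
  a closed formula for such a point and a short proof, based on one monotone
  quantity attached to the facet normals.  The proof needs no stability cube,
  no bound on the depth of the decomposition, and no estimates for generators
  or inverse matrices.  It extends to non-simplicial cones without linear
  programming.
\end{abstract}

\maketitle

\section{Introduction}

\textsc{For three decades}, the algorithm of \citet{bar} has been the standard
way to count lattice points in polyhedra of fixed dimension.  It reduces the
problem to simplicial cones and then repeatedly replaces a cone by a signed sum
of cones of smaller index.  These cones overlap along their boundaries, and the
lattice points in the overlaps have to be accounted for.  The classical remedy
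is to decompose the polar cones instead \citep{BP}.  Its drawback is that the
polar of a cone of small index can have large index, so that little is gained
by stopping the recursion early.

\citet{BS} observed that a generic translation of a triangulated cone clears
all boundaries of lattice points.  \citet{K} turned this observation into an
algorithm in the primal space.  His main theorem provides a \emph{uniform
irrational shift}: an explicit rational apex of polynomial encoding length,
chosen before the decomposition starts, that preserves the lattice points of
the cone and clears the boundary of every cone that the decomposition can
produce.  His proof first finds a cube of apexes that preserve the lattice
points.  It then bounds, in turn, the depth of the decomposition tree, the
generators of all cones in the tree, and the inverses of their generator
matrices.  This yields a bound on the facet normals, and an argument with
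digits in a large base finishes the proof.  For non-simplicial cones, the cube
is found by linear programming.

Later authors have worked around this theorem.  \citet{KV} keep the apex and
make the cones half-open; where they want one generic vector for the whole
tree, they reuse the estimates of \citet{K}.  \citet{TXZ} keep the cones closed
and reverse some of their generators, and \citet{XZ} replace the decomposition
by constant term manipulations.  These methods do not produce a shifted apex,
and we know of no proof of the theorem other than the original one.

\bigbreak

The idea of the present proof is to follow the facet normals through the
decomposition and to ignore the generators.  In one step, the normals grow by a
factor of at most $2^{(d-1)/d}$, while the index shrinks by a factor of at
least $2^{1/d}$.  Hence
\[
  (\text{index})^{d-1}\cdot(\text{size of the normals})
\]
never increases.  This one observation replaces the chain of estimates.  The
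cube becomes unnecessary because we place the digits along the generators of
the cone, where their effect on the lattice points can be read off directly.

Both tools that we use are known.  The digit argument is taken from \citet{K}.
The formula for updating the normals is the usual integer pivot step
\citep{Ed}; it appears in \citet[Section~2.3]{KV}, who use it to decide which
facets to open.  Our contribution is the monotone quantity and the resulting
formula for the apex.

In Section~\ref{sec:barvinok}, we fix the notation.
Section~\ref{sec:construction} contains the theorem and its entire proof.  In
Section~\ref{sec:algorithm}, we deduce that the primal algorithm is correct and
polynomial in fixed dimension, and in Section~\ref{sec:general} we treat
non-simplicial cones.

Our apex differs from the one in \citet{K}.  In Section~\ref{sec:original}, we
therefore prove the theorem for the original apex as well.  This requires an
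integrality condition that the original proof uses but does not state, and we
show by an example that the condition cannot simply be omitted.

\section{Barvinok's signed decomposition}
\label{sec:barvinok}

A \emph{basis} is a nonsingular matrix $B\in\Z^{d\times d}$, with columns
$b_1,\dots,b_d$.  Its \emph{index} is $D=|\det B|$, and its \emph{normals} are
the rows $c_1,\dots,c_d$ of the integer matrix $DB^{-1}$.  They are
characterized by
\begin{equation}\label{eq:dual}
  \ip{c_i}{b_j}=D\,\delta_{ij},
\end{equation}
and they describe the simplicial cone with apex $v$ and basis $B$:
\begin{equation}\label{eq:cone}
  v+B\R_+^d=\{\,x\in\R^d:\ip{c_i}{x}\ge\ip{c_i}{v}
  \text{ for } i=1,\dots,d\,\}.
\end{equation}

If $D\ge2$, a step of Barvinok's algorithm selects a nonzero vector
\begin{equation}\label{eq:step}
  w=\alpha_1b_1+\dots+\alpha_db_d\in\Z^d
  \quad\text{with all}\quad |\alpha_i|\le D^{-1/d}.
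\end{equation}
For each $m$ with $\alpha_m\ne0$, replacing $b_m$ by $w$ gives a basis $B_m$ of
index $|\alpha_m|D$, called a \emph{child} of~$B$.  The \emph{descendants}
of~$B$ are $B$ itself, its children, their children, and so on, for all
possible choices of the vectors~$w$.  We do not require generators to be
primitive; making $w$ primitive preserves~\eqref{eq:step}.

The apex stays fixed during the decomposition.  Every full-dimensional cone
that occurs has a descendant of~$B$ as its basis.  Every lower-dimensional cone
that occurs lies in a facet hyperplane of one of these cones.

\section{Construction of the shifted apex}
\label{sec:construction}

We first bound the normals of all descendants at once.

\begin{lemma}[The monotone quantity]\label{lem:monotone}
  Fix $x\in\R^d$.  For a basis $B$ with index $D$ and normals $c_i$, let
  $\mu(B)=\max_i|\ip{c_i}{x}|$.  Then $D^{d-1}\mu(B)$ does not increase when
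  $B$ is replaced by a child.  In particular, every normal $c$ of every
  descendant of $B$ satisfies $|\ip{c}{x}|\le D^{d-1}\mu(B)$.
\end{lemma}

\begin{proof}
  Up to the common factor $\sign\alpha_m$, the normals of the child $B_m$ are
  \begin{equation}\label{eq:pivot}
    c_m \qquad\text{and}\qquad \alpha_mc_i-\alpha_ic_m\quad(i\ne m),
  \end{equation}
  as one checks from \eqref{eq:dual} and $\ip{c_i}{w}=\alpha_iD$.  Let
  $\theta=2^{-1/d}$, so that $2\theta\ge1$ and all $|\alpha_i|\le\theta$.  Then
  $\mu(B_m)\le2\theta\,\mu(B)$, and $B_m$ has index at most $\theta D$.  Since
  $2\theta\cdot\theta^{d-1}=1$, the first claim follows.  The second follows
  because every index is at least~$1$.
\end{proof}

We also use a familiar property of digits.  If $a_1,\dots,a_d$ are integers,
not all zero, and all $|a_j|\le N-1$, then
\begin{equation}\label{eq:digits}
  0<\Bigl|\sum_{j=1}^d a_jN^{-j}\Bigr|<1.
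\end{equation}
Indeed, the terms with $j>t$ add up to less than $N^{-t}$ in absolute value.
Take $t=0$ for the upper bound, and the first $t$ with $a_t\ne0$ for the lower
bound.

\begin{theorem}[Uniform irrational shift]\label{thm:main}
  Let $v\in\Q^d$, and let $B$ be a basis with index $D$ and normals
  $c_1,\dots,c_d$.  Let $N=D^d+1$ and
  \begin{equation}\label{eq:apex}
    \tilde v=\frac1D\sum_{j=1}^d
    \bigl(\lceil\ip{c_j}{v}\rceil-N^{-j}\bigr)\,b_j .
  \end{equation}
  \begin{enumerate}[\rm(i)]
  \item The cones $\tilde v+B\R_+^d$ and $v+B\R_+^d$ contain the same lattice
    points.
  \item No lattice point lies on a proper face of $\tilde v+B\R_+^d$.
  \item No lattice point lies on a proper face of any cone in any Barvinok
    decomposition of $\tilde v+B\R_+^d$.  In fact,
    $\ip{c}{\tilde v}\notin\Z$ for every normal $c$ of every descendant of~$B$.
  \end{enumerate}
\end{theorem}

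\begin{proof}
  \emph{Part (i).}  By \eqref{eq:cone}, the lattice points of $v+B\R^d_+$
  depend only on the ceilings of the numbers $\ip{c_j}{v}$.  By
  \eqref{eq:dual}, we have
  $\ip{c_j}{\tilde v}=\lceil\ip{c_j}{v}\rceil-N^{-j}$, which has the same
  ceiling.
  \smallbreak

  \emph{Parts (ii) and (iii).}  Let $c$ be a normal of a descendant.  The
  integers $a_j=\ip{c}{b_j}$ are not all zero, and Lemma~\ref{lem:monotone}
  with $x=b_j$ gives $|a_j|\le D^d=N-1$.  By \eqref{eq:digits},
  \[
    D\,\ip{c}{\tilde v}
    =\sum_{j=1}^d\lceil\ip{c_j}{v}\rceil\,a_j-\sum_{j=1}^d a_jN^{-j}
    \notin\Z .
  \]
  Thus $\ip{c}{\tilde v}\notin\Z$.  Since $c$ is an integer vector, the whole
  facet hyperplane $\ip{c}{x}=\ip{c}{\tilde v}$ is free of lattice points.
\end{proof}

Formula~\eqref{eq:apex} can be evaluated in polynomial time, even if $d$ is
part of the input.  The coordinates of $\tilde v$ have the common denominator
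$DN^d$, which depends only on the index and the dimension.

\begin{remark}[Smaller values of $N$]\label{rem:small}
  If all $|\alpha_i|\le\frac12$ in a step, then \eqref{eq:pivot} shows that
  $\mu$ itself does not increase.  This holds automatically while the index is
  at least~$2^d$.  Applying Lemma~\ref{lem:monotone} only from the first basis
  of smaller index onwards, we see that the theorem also holds with
  $N=2^{d(d-1)}D+1$.

  One can enforce $|\alpha_i|\le\frac12$ in every step by subtracting from each
  $\alpha_i$ a nearest integer.  The new vector $w$ is nonzero, because the
  $\alpha_i$ are not all integers, and it still satisfies~\eqref{eq:step}.  For
  such decompositions, $N=D+1$ suffices.  Steps that at least halve the index
  are also used by \citet{GZ}, who estimate the resulting generators.
\end{remark}

\section{The primal algorithm}
\label{sec:algorithm}

For a rational polyhedron $P$ without lines, let $g_P(z)$ be the rational
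function to which $\sum_{a\in P\cap\Z^d}z^a$ converges on a non-empty open set.
If $P$ contains a line, let $g_P=0$.  The algorithm relies on three standard
facts, none of which was needed for Theorem~\ref{thm:main}.

\begin{enumerate}[(a)]
\item The function $g_P$ is the sum of the functions $g_{v+K}$ over the
  supporting cones $v+K$ at the vertices of~$P$ \citep{Br}.  If the polar cone
  $K^\circ$ has a triangulation with full-dimensional cones $K_j^\circ$, then
  $g_{v+K}=\sum_jg_{v+K_j}$.  For fixed $d$, the vertices and the cones $K_j$
  can be computed in polynomial time \citep[see][]{BP}.
\item A vector $w$ as in \eqref{eq:step} exists by Minkowski's theorem, and for
  fixed $d$ it can be found in polynomial time \citep{bar}.
\item Let $A=(u+B[0,1)^d)\cap\Z^d$ with $u\in\Q^d$.  Then
  \begin{equation}\label{eq:leaf}
    g_{u+B\R_+^d}(z)=\frac{\sum_{a\in A}z^a}{\prod_{j=1}^d(1-z^{b_j})}.
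  \end{equation}
  The set $A$ has $D$ elements.  Using the Smith normal form of $B$, they can
  be listed in time polynomial in $D$ and the encoding length of $u$ and~$B$
  \citep[see][Lemma~5.2]{bar93}.
\end{enumerate}

Inserting the apex \eqref{eq:apex} into the algorithm of \citet{K} gives the
following.

\begin{algorithm}[Primal irrational algorithm]\label{alg:primal}
  \mbox{}\smallskip\par
  \noindent\emph{Input:} Rational inequalities for $P\subseteq\R^d$, and an
  integer $\ell\ge1$.\par
  \noindent\emph{Output:} The function $g_P$ as a signed sum of terms
  \eqref{eq:leaf} with $|A|\le\ell$.
  \begin{enumerate}[\ 1.]
  \item Reduce to simplicial cones $v+B\R_+^d$ by (a).
  \item Move the apex of each of these cones to the point \eqref{eq:apex}.
  \item While some cone has index greater than $\ell$, find $w$ as in
    \eqref{eq:step}, and negate it if no $\alpha_m$ is positive.  Replace the
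    cone by its children, with the signs $\sign\alpha_m$.
  \item Return the signed sum of the terms \eqref{eq:leaf} of the remaining
    cones.
  \end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:algorithm}
  Algorithm~\ref{alg:primal} computes $g_P$.  For fixed $d$, its running time
  is polynomial in $\ell$ and the encoding length of~$P$.
\end{theorem}

\begin{proof}
  Step~2 changes no generating function, by Theorem~\ref{thm:main}\,(i).  For
  step~3, we verify Barvinok's identity of indicator functions,
  \begin{equation}\label{eq:signed}
    [\tilde v+B\R_+^d](x)
    =\sum_{m:\,\alpha_m\ne0}\sign(\alpha_m)\,[\tilde v+B_m\R_+^d](x),
  \end{equation}
  at every $x\in\Z^d$; here $B$ is the basis being decomposed.  Write
  $x-\tilde v=\sum_j\lambda_jb_j$.  For $\alpha_m\ne0$ and
  $t_m=\lambda_m/\alpha_m$, we also have
  \[
    x-\tilde v=t_mw+\sum_{j\ne m}(\lambda_j-t_m\alpha_j)\,b_j .
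  \]
  So $x$ lies in the $m$-th child if and only if the ray $x-\R_+w$ meets the
  $m$-th facet of the parent.  By Theorem~\ref{thm:main}\,(iii), no coefficient
  in these expansions vanishes.  The ray therefore starts off the boundary of
  the parent and meets it only by crossing relative interiors of facets.  It
  leaves where $\alpha_m>0$ and enters where $\alpha_m<0$.  It ends outside,
  because some $\alpha_m$ is positive.  Counting exits minus entries
  gives~\eqref{eq:signed}.

  Since some $\alpha_m$ is positive, the vectors $b_1,\dots,b_d,w$ lie in an
  open half-space.  The series of the parent and its children thus converge on
  a common open set, and \eqref{eq:signed} carries over to the rational
  functions.

  The running time is estimated as in \citet{bar}.  A step creates at most $d$
  children and multiplies the logarithm of the index by at most $1-1/d$.  For
  fixed $d$, a cone of index $D$ therefore produces a number of cones that is
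  polynomial in $\log D$.  Their normals have polynomial encoding length, by
  Lemma~\ref{lem:monotone} applied to the unit vectors, and hence so do their
  bases.  The same holds for $\tilde v$, and (a)--(c) give the bound.
\end{proof}

The homogenized variant \citep{DL} is covered too: it is
Algorithm~\ref{alg:primal} applied to the cone over~$P$.

\section{Extension to non-simplicial cones}
\label{sec:general}

To triangulate in the primal space as well, we need one apex for all cones of a
triangulation.  A small move backwards along $d$ generators provides it.

\begin{corollary}\label{cor:general}
  Let $K=\cone\{b_1,\dots,b_n\}$ with $b_j\in\Z^d$, numbered so that
  $b_1,\dots,b_d$ are linearly independent.  Let the integer $\Delta$ bound the
  absolute values of the $d\times d$ minors of $(b_1,\dots,b_n)$.  Let
  $v\in\frac1q\Z^d$ for a positive integer $q$, and set
  \[
    N=\Delta^d+1,\qquad \tilde v=v-\frac1q\sum_{j=1}^dN^{-j}b_j .
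  \]
  Then $\tilde v+K$ and $v+K$ contain the same lattice points.  Moreover,
  $\ip{c}{\tilde v}\notin\Z$ for every normal $c$ of every descendant of every
  basis chosen from $b_1,\dots,b_n$.  These normals include an inner normal of
  each facet of~$K$.
\end{corollary}

\begin{proof}
  If $c_i$ is a normal of a basis chosen from the generators, then
  $\ip{c_i}{b_j}$ is, up to sign, a determinant of $d$ generators, by Cramer's
  rule.  Lemma~\ref{lem:monotone} thus gives $|\ip{c}{b_j}|\le\Delta^d$ for
  every $c$ in the statement.  By \eqref{eq:digits},
  \[
    0<|\ip{c}{v}-\ip{c}{\tilde v}|<1/q .
  \]
  As $\ip{c}{v}\in\frac1q\Z$, it follows that $\ip{c}{\tilde v}\notin\Z$.

  A facet of $K$ contains $d-1$ independent generators.  Together with a
  generator off the facet, they form a basis, one of whose normals $c$ is an
  inner normal of the facet.  Since $v-\tilde v\in K$, we have
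  $\ip{c}{v}-\frac1q<\ip{c}{\tilde v}<\ip{c}{v}$.  So $\ip{c}{\tilde v}$ and
  $\ip{c}{v}$ have the same ceiling, and the lattice points are unchanged.
\end{proof}

One may take $\Delta=d!\,\max_j\|b_j\|_\infty^d$.  For full-dimensional $P$,
this gives the all-primal algorithm of \citet{K} without its linear program.
Shift each supporting cone by Corollary~\ref{cor:general}, triangulate it using
its own generators, and continue with step~3 of Algorithm~\ref{alg:primal}.
Each lattice point of the cone lies in exactly one full-dimensional cone of the
triangulation, so the proof of Theorem~\ref{thm:algorithm} applies.

\section{The original shifting vector}
\label{sec:original}

In our notation, the apex of \citet[Section~4]{K} is defined as follows.  Let
$d\ge2$ and $D\ge2$, and let $C$ bound the absolute values of the entries
of~$B$.  Choose an integer $r>2\max_j\|c_j\|_1$, and put
\begin{gather*}
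  k=\Bigl\lfloor1+\frac{\log_2\log_2D}{\log_2\frac d{d-1}}\Bigr\rfloor,
  \qquad M=2\,(d-1)!\,(d^kC)^{d-1},\\
  \hat v=\frac1D\sum_{j=1}^d\bigl(\lceil\ip{c_j}{v}\rceil-\tfrac12\bigr)b_j,
  \qquad s=\frac1r\bigl((2M)^{-1},\dots,(2M)^{-d}\bigr).
\end{gather*}
The same two tools apply to it.  The depth of the tree appears below only
because it is built into the constant~$M$.

\begin{corollary}\label{cor:original}
  Assertions {\rm(i)} and {\rm(ii)} of Theorem~\ref{thm:main} hold for
  $\tilde v=\hat v+s$.  Assertion {\rm(iii)} holds if $r\hat v\in\Z^d$, for
  instance if $2D$ divides~$r$.
\end{corollary}

\begin{proof}
  We have $\ip{c_j}{\hat v}=\lceil\ip{c_j}{v}\rceil-\frac12$ and
  $|\ip{c_j}{s}|<\frac12$, which gives (i) and~(ii).  Since
  $D^{(1-1/d)^k}<2$, every descendant is reached in at most $k$ steps.  The
  entries of the normals start out as cofactors of $B$, up to sign, and by
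  \eqref{eq:pivot} their largest absolute value at most doubles in a step.  So
  every normal $c$ of a descendant has
  $\|c\|_\infty\le2^k(d-1)!\,C^{d-1}\le2M-1$.  By \eqref{eq:digits},
  $r\ip{c}{s}\notin\Z$, whereas $r\ip{c}{\hat v}\in\Z$.  Hence
  $\ip{c}{\tilde v}\notin\Z$.
\end{proof}

The condition $r\hat v\in\Z^d$ is absent from the statement in the arXiv
version of \citet{K}, although the proof there uses
$\ip{c}{\hat v}\in\frac1r\Z$.  The analogous condition does appear in
\citet[Section~2.3]{KV}.  Without it, assertion~(iii) can fail.

\begin{example}
  Let $b_1=(65535,65533)$ and $b_2=(-49151,-16381)$, so that $D=2^{31}$.  With
  $C=2^{16}$, we get $k=5$ and $2M=2^{23}$.  As $\max_j\|c_j\|_1<2^{17}$, we
  may choose $r=2^{23}-257$.

  The vector $w=(1,1)=2^{-30}(16385\,b_1+b_2)$ satisfies \eqref{eq:step}.  The
  child $(b_1,w)$ has index~$2$ and can be decomposed using
  $w'=\frac12(b_1+w)=(32768,32767)$.  Take
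  \[
    v=\tfrac12w'-2^{-31}b_1=2^{-32}\bigl((2^{30}+16383)\,b_1+b_2\bigr).
  \]
  Both numbers $\ip{c_j}{v}$ lie in $\frac12+\Z$, so $\hat v=v$.  The vector
  $c=(32767,-32768)$ satisfies $\ip{c}{w'}=0$ and $\ip{c}{b_1}=1$.  Therefore
  \[
    \ip{c}{\hat v}=-2^{-31},\qquad
    \ip{c}{s}=\frac{32767\cdot2^8-1}{2^{31}\,r}=2^{-31}.
  \]
  Thus $\hat v+s$ lies on the line $\R w'$.  The ray $\hat v+s+\R_+w'$ is then
  a proper face of a cone in the decomposition, and it contains all large
  integer multiples of~$w'$.
\end{example}

\section*{Conclusions and future work}

The uniform irrational shift follows from the pivot formula \eqref{eq:pivot}
and the digit inequality \eqref{eq:digits} alone, for simplicial and
non-simplicial cones alike.  With the rounded steps of Remark~\ref{rem:small},
the apex of a simplicial cone needs only the denominator $D(D+1)^d$.  We have
not run computational experiments, and it remains to be seen how this apex
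compares with half-open decompositions in practice.

\end{document}
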